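\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\bbeta}{{\boldsymbol\beta}}
\newcommand{\bc}{{\bf c}}
\newcommand{\RS}{\textup{RS}}

\title[Full-Length RS Codes Against Insertions and Deletions]{Full-Length Reed--Solomon Codes Against Insertions and Deletions: A Short and Explicit Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
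The number of insertions and deletions that a Reed--Solomon code can correct depends on the order of its evaluation points. Beelen, Con, Gruica, Montanucci and Yaakobi showed by a probabilistic argument that, when $q\ge 10ek^3e^{6k}$, some ordering of $\Fq$ gives a full-length code of dimension $k$ that corrects $q/(10k)$ such errors. We prove this theorem by writing down an ordering and counting the roots of a polynomial in one variable. The ordering consists of the elements $1/(1-\theta^i)$, with $\theta$ primitive, followed by $1$ and $0$. It corrects $q/(6k)$ errors for every prime power $q$ and every $k<q$. Two brief complements treat random orderings and the case $k=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A channel with insertions and deletions (\emph{insdel errors}) may add symbols to a word and drop symbols from it, so the receiver does not know which position a given symbol came from. As a consequence, two codes that differ only in the order of their coordinates can behave very differently on such a channel. This paper concerns that phenomenon for the following family of codes.

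\begin{definition}[Reed--Solomon code]
Let $1\le k<n$ and let $\balpha=(\alpha_1,\dots,\alpha_n)\in\Fq^n$ have distinct entries. Writing $\Fq[x]_{<k}$ for the polynomials of degree below $k$, we call
\[
\RS_{n,k}(\balpha):=\{(f(\alpha_1),\dots,f(\alpha_n)) : f\in\Fq[x]_{<k}\}
\]
a \emph{Reed--Solomon} (\emph{RS}) code. If $n=q$, the code is \emph{full-length} and $\balpha$ is an \emph{ordering} of $\Fq$.
\end{definition}

The main theorem of Beelen, Con, Gruica, Montanucci and Yaakobi \cite[Theorem~2]{BCGMY} says that for every $k$ and every prime power $q\ge 10ek^3e^{6k}$, some ordering $\balpha$ makes $\RS_{q,k}(\balpha)$ correct $q/(10k)$ insdel errors. Our purpose is to give an elementary proof of this theorem that fits in half a page.

\subsection{Previous Work}

\paragraph{\textit{Random evaluation points}}
Con, Shpilka and Tamo \cite{CST} related the insdel distance of an RS code to the rank of certain matrices built from two Vandermonde blocks. Con, Guo, Li and Zhang \cite{CGLZ} used these matrices to show that random RS codes are nearly optimal among linear codes over fields of linear size. Verma, Hollanti and Tajeddine \cite{VHT} simplified their argument by exposing the matrix one row at a time. These results all assume $q>n$.

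\smallskip
\paragraph{\textit{Full-length codes}}
The proof in \cite{BCGMY} starts from the rank criterion of \cite{CGLZ} and from the non-vanishing of a multivariate determinant, proved in \cite{CST}. It applies the Schwartz--Zippel lemma to many submatrices in disjoint sets of variables, takes a union bound, and compares the outcome with the probability that a random vector in $\Fq^q$ is an ordering.

Liu, Tang and Zhou \cite{LTZ} recently obtained a much stronger asymptotic bound: for $k=o(q/\log^2q)$, a random ordering corrects $q-O(\sqrt{kq})$ errors with high probability. They view a common subsequence as a noncrossing matching, decompose the matching into directed paths, derive a tail estimate under a random order, and sum over pairs of codewords. Using function fields and B\'ezout's theorem, they also construct orderings that correct $q-O(\sqrt q)$ errors when $q$ is a square, $k$ is fixed, and either $k=2$ or the characteristic exceeds $k+1$.

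\smallskip
\paragraph{\textit{Related ideas}}
The closest precursor of our method is the algebraic construction of Tonien and Safavi-Naini \cite{TS}. It corrects logarithmically many deletions, provided that a suitable auxiliary polynomial exists (see the account in \cite{BCGMY}). As we recall it, the idea of turning a shift of the positions into a substitution in the message polynomial is already present there. Bounding the agreement of two shifted words by counting roots is also standard in the design of sequences with low correlation, where both RS codes and rational functions are used \cite{DYT,MZKZ}. Finally, the fact that a long common subsequence uses only small shifts is a basic tool in string matching \cite{Ukk}.

\subsection{Our Contribution}

We are guided by the following question.

\begin{question}
Does every finite field have an ordering for which the theorem of \cite{BCGMY} can be checked directly?
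\end{question}

It helps to see first why the obvious orderings fail, as they are shown to do in \cite{BCGMY}. If the evaluation points form an arithmetic or a geometric progression, then a shift of the positions amounts to a substitution $x\mapsto ax+b$. This takes polynomials to polynomials, so a shifted codeword looks like another codeword. We choose the points so that a shift becomes a fractional linear substitution that \emph{moves the point at infinity}. A non-constant polynomial then acquires a finite pole, and can no longer be mistaken for a polynomial.

Fix a primitive element $\theta$ of $\Fq$ and put
\begin{equation}\label{eq:order}
\balpha:=\left(\frac1{1-\theta},\ \frac1{1-\theta^2},\ \dots,\ \frac1{1-\theta^{q-2}},\ 1,\ 0\right).
\end{equation}
This is an ordering of $\Fq$, because $y\mapsto 1/(1-y)$ permutes $\Fq\setminus\{0,1\}=\{\theta,\dots,\theta^{q-2}\}$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
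Let $q$ be a prime power, let $1\le k<q$, and let $\balpha$ be the ordering \eqref{eq:order}. Then $\RS_{q,k}(\balpha)$ corrects $t$ insdel errors for every integer $t\ge1$ with $(4k-3)t+2k<q$. In particular, it corrects $q/(6k)$ insdel errors.
\end{restatable}

Theorem~\ref{thm:main} contains \cite[Theorem~2]{BCGMY}, with a better constant and without the lower bound on $q$. Its proof, in Section~\ref{sec:main}, involves no probability, matrices or asymptotic estimates.

The two subsections after it are complements, and the proof of Theorem~\ref{thm:main} does not depend on them. Section~\ref{sec:most} gives a short proof of the following statement. Its case $k=2$ is the other theorem on full-length codes in \cite{BCGMY}, and the general case is known from \cite{LTZ}.

\begin{restatable}{theorem}{mostthm}\label{thm:most}
Fix $k\ge2$ and $0<\delta<1$. As $q\to\infty$, the proportion of orderings $\bbeta$ of $\Fq$ for which $\RS_{q,k}(\bbeta)$ corrects $(1-\delta)q$ insdel errors tends to $1$.
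\end{restatable}

For $k=2$, an explicit ordering with this property was asked for in \cite{BCGMY} and was found for square $q$ in \cite{LTZ}. Section~\ref{sec:two} shows that \eqref{eq:order} is such an ordering for all large $q$.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. For a real number $t\ge0$, a code \emph{corrects $t$ insdel errors} if no word can be reached from two distinct codewords using at most $t$ insertions and deletions in each case.

\begin{notation}
A sequence $I\in[n]^\ell$ is \emph{increasing} if $I_1<\dots<I_\ell$. For $\bbeta\in\Fq^n$ and $f\in\Fq[x]$ we put $f(\bbeta_I):=(f(\beta_{I_1}),\dots,f(\beta_{I_\ell}))$. From now on, $\balpha$ always denotes the ordering \eqref{eq:order}.
\end{notation}

We use one standard fact about insdel errors.

\begin{lemma}\label{lem:lcs}
Let $\bbeta$ be an ordering of $\Fq$ and let $0\le t<q$ be an integer. If $\RS_{q,k}(\bbeta)$ does not correct $t$ insdel errors, then $f(\bbeta_I)=g(\bbeta_J)$ for some distinct $f,g\in\Fq[x]_{<k}$ and some increasing $I,J\in[q]^{q-t}$.
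\end{lemma}

\begin{proof}
Some codeword $\bc$ can be turned into a different codeword $\bc'$ by at most $2t$ insertions and deletions. The two words have equal length, so at most $t$ of the operations are deletions. Hence at least $q-t$ symbols of $\bc$ survive, and they appear in $\bc'$ in the same order.
\end{proof}

\section{Full-Length RS Codes}

\subsection{General $k$: An Explicit Ordering Correcting Insdel Errors}\label{sec:main}

We first show that two distinct codewords agree in few places, whichever shift is applied.

\begin{lemma}\label{lem:shift}
Let $f,g\in\Fq[x]_{<k}$ be distinct and let $s$ be an integer. At most $2k-2$ pairs $(i,j)\in[q-2]^2$ satisfy both $j-i=s$ and $f(\alpha_i)=g(\alpha_j)$.
\end{lemma}

\begin{proof}
We may assume $|s|<q-1$, as otherwise there are no such pairs. Each pair gives a different zero $y=\theta^i$ of the rational function
\[
R(y):=f\Big(\frac1{1-y}\Big)-g\Big(\frac1{1-\theta^sy}\Big).
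\]
Since $(1-y)^{k-1}(1-\theta^sy)^{k-1}R(y)$ is a polynomial of degree at most $2k-2$, it suffices to show that $R\ne0$. This follows from $f\ne g$ if $s=0$, or if $f$ and $g$ are both constant. In the remaining case, one of the two terms of $R$ has a pole. The first term can have a pole only at $1$, and the second only at $\theta^{-s}\ne1$. So the pole does not cancel, and $R\neq 0$.
\end{proof}

Adding this bound over the possible shifts gives the main theorem.

\mainthm*

\begin{proof}
Let $1\le t<q$, suppose that the code does not correct $t$ errors, and take $f,g,I,J$ as in Lemma~\ref{lem:lcs}. Each of $I$ and $J$ omits exactly $t$ elements of $[q]$, so
\[
r\le I_r\le r+t\quad\text{and}\quad r\le J_r\le r+t\qquad\text{for all } r\in[q-t].
\]
Hence the pairs $(I_r,J_r)$ with $r\le q-t-2$ lie in $[q-2]^2$, and their differences $J_r-I_r$ lie in $\{-t,\dots,t\}$. By Lemma~\ref{lem:shift}, each difference occurs at most $2k-2$ times. Therefore
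\[
q-t-2\le(2t+1)(2k-2),\qquad\text{that is,}\qquad q\le(4k-3)t+2k.
\]
This proves the first assertion. For the second, let $t=\lfloor q/(6k)\rfloor$. If $t=0$ there is nothing to prove, and otherwise $(4k-3)t+2k<6kt\le q$.
\end{proof}

\begin{example}
For $q=11$ and $\theta=2$ we get $\balpha=(10,7,3,8,6,4,9,5,2,1,0)$, and $\RS_{11,2}(\balpha)$ corrects one insdel error. Over $\F_{256}$, the code of dimension $8$ corrects $8$ errors. For comparison, the hypothesis of \cite[Theorem~2]{BCGMY} requires $q>3\cdot10^7$ already when $k=2$.
\end{example}

\subsection{Most Orderings Correct any Fraction of Insdel Errors}\label{sec:most}

We begin by disposing of constant polynomials.

\begin{claim}\label{cl:const}
Let $\bbeta$ be an ordering of $\Fq$, let $f,g\in\Fq[x]_{<k}$ be distinct, and let $I,J\in[q]^\ell$ be increasing with $\ell\ge k$. If $f(\bbeta_I)=g(\bbeta_J)$, then neither $f$ nor $g$ is constant.
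\end{claim}

\begin{proof}
If one of them were a constant, the other would take that value at $k$ distinct points and would be the same constant.
\end{proof}

The count below rests on an observation also used in \cite{VHT}: each equation $f(\beta_{I_r})=g(\beta_{J_r})$ involves an evaluation point that appears in no earlier equation. Fixing $f$ and $g$ in advance lets us use it without any matrices.

\mostthm*

\begin{proof}
Let $\ell=\lceil\delta q\rceil$, so that $q-\ell=\lfloor(1-\delta)q\rfloor$, and let $q$ be so large that $\ell>k$. By Lemma~\ref{lem:lcs} and Claim~\ref{cl:const}, an ordering $\bbeta$ that fails satisfies $f(\bbeta_I)=g(\bbeta_J)$ for some distinct non-constant $f,g\in\Fq[x]_{<k}$ and some increasing $I,J\in[q]^\ell$. Fix one of the at most $q^{2k}4^q$ choices of $(f,g,I,J)$.

The positions $m_r:=\max\{I_r,J_r\}$ increase strictly with $r$. Fill the other $q-\ell$ positions of $\bbeta$ first, in one of $q!/\ell!$ ways, and then choose $\beta_{m_1},\dots,\beta_{m_\ell}$ in turn. The element $\beta_{m_r}$ must be a root of
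\[
f(x)-g(\beta_{J_r}),\qquad f(\beta_{I_r})-g(x),\qquad\text{or}\qquad f(x)-g(x),
\]
according as $I_r>J_r$, $I_r<J_r$ or $I_r=J_r$. This polynomial is non-zero and is determined by the earlier choices, so there are fewer than $k$ options for $\beta_{m_r}$. The proportion of orderings that fail is thus at most
\[
\frac{q^{2k}\,4^q\,k^\ell}{\ell!}\le\exp\big(-\delta q\ln q+O(q)\big),
\]
where we used $\ell!\ge(\ell/e)^\ell$. The right-hand side tends to $0$.
\end{proof}

\subsection{The Explicit Ordering in Dimension $2$}\label{sec:two}

For $k=2$ we can say more by looking at the gaps between consecutive matched positions. The argument combines the difference property behind Golomb's Costas arrays \cite{Gol} with Jarn\'ik's way of counting lattice points on a convex curve \cite{Jar}.

\begin{proposition}\label{prop:two}
For $q\ge3$, a common subsequence of two distinct codewords of $\RS_{q,2}(\balpha)$ has length at most $3q^{2/3}+3$. Hence this code corrects $q-O(q^{2/3})$ insdel errors.
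\end{proposition}

\begin{proof}
Let $f(\balpha_I)=g(\balpha_J)$ with distinct $f,g\in\Fq[x]_{<2}$ and increasing $I,J\in[q]^\ell$, where we may assume $\ell\ge4$. By Claim~\ref{cl:const}, there are $a\ne0$ and $b$ with $(a,b)\ne(1,0)$ such that $\alpha_{J_r}=a\alpha_{I_r}+b$ for all $r$. Define a fractional linear map $M$ of $\Fq\cup\{\infty\}$ by
\[
\frac1{1-M(y)}=\frac a{1-y}+b.
\]
Then $M$ fixes $1$ and is not the identity. For $r\le\ell-2$ we have $I_r,J_r\le q-2$, and so $M(\theta^{I_r})=\theta^{J_r}$.

Consider the $\ell-3$ \emph{steps} $(I_{r+1}-I_r,\,J_{r+1}-J_r)$ with $r\in[\ell-3]$, and suppose that three of them equal the same pair $(u,v)$. The fractional linear maps $M(\theta^uy)$ and $\theta^vM(y)$ then agree at three points, so they coincide. Since $\theta^v\ne1$, evaluating at $0$ and $\infty$ shows that $M$ permutes $\{0,\infty\}$. As $M$ fixes $1$ and is not the identity, $M(y)=1/y$. But then $I_r+J_r=q-1$ for all $r\le\ell-2$, which is impossible for increasing sequences.

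Thus each pair $(u,v)$ of positive integers occurs at most twice as a step, and so at most $q^{2/3}$ steps have $u+v\le q^{1/3}$. The sum of $u+v$ over all steps is below $2q$, so there are at most $2q^{2/3}$ other steps. Hence $\ell-3\le3q^{2/3}$. The last assertion follows from Lemma~\ref{lem:lcs}.
\end{proof}

\section{Discussion and Future Work}

We have derived the main theorem of \cite{BCGMY} from two facts: a long common subsequence uses few shifts, and under the ordering \eqref{eq:order} each shift produces at most $2k-2$ agreements. The separate construction of rate-$1/2$ codes in \cite{BCGMY} is not treated here.

For general $k$, Theorem~\ref{thm:main} guarantees far fewer than the $q-O(\sqrt{kq})$ errors that random orderings correct \cite{LTZ}. The ordering \eqref{eq:order} cannot close this gap over every field. In characteristic $p$ we have $\alpha_{pi}=\alpha_i^p$ whenever $pi\le q-2$, so for $k>p$ the codewords of $x$ and $x^p$ share a subsequence of length $\lfloor(q-2)/p\rfloor$. It would be interesting to extend Proposition~\ref{prop:two} to each fixed dimension $k\le p$, and to find an equally simple ordering that corrects $q-o(q)$ errors for each fixed $k$ in all characteristics.

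\end{document}
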